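\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ghat}{{\widehat{g}}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\gbar}{{\overline{g}}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Atil}{\widetilde{A}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[Forbidden mean curvatures]{Mean curvatures forbidden by the Einstein constraint equations with non-positive Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

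\begin{abstract}
We prove that, on a closed $3$-manifold, every conformal class with non-positive Yamabe invariant and without flat representative has an open set of mean curvatures that no initial data satisfying the dominant energy condition can have. For these mean curvatures the conformal constraint equations have no solution, whatever the TT-tensor and the lapse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conformal method builds solutions to the Einstein constraint equations out of a conformal class, a mean curvature, a TT-tensor and a lapse (see \cite{BartnikIsenberg, MaxwellSame}). Far from constant mean curvature (CMC), it is known to fail for particular TT-tensors. This leaves a more basic question open: can the conformal class and the mean curvature be prescribed at will, if one is free to choose everything else?

Throughout, $M$ is a closed connected $3$-manifold and all data are smooth. An initial data set is a metric $\ghat$ together with a symmetric $2$-tensor $\Khat$. Its energy density $\rho$ and its momentum density $J$ are given by
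\[
 2\rho = \scal_\ghat + (\tr_\ghat \Khat)^2 - |\Khat|_\ghat^2, \qquad J = \divg_\ghat \Khat - d(\tr_\ghat \Khat).
\]
The dominant energy condition (DEC) is $\rho \geq |J|_\ghat$, and vacuum means $\rho = 0$, $J = 0$. We are given
\begin{itemize}
 \item a metric $g$ on $M$, with Yamabe invariant $\cY_g$,
 \item a function $\tau: M \to \bR$,
\end{itemize}
and we look for
\begin{itemize}
 \item a positive function $\phi$,
 \item a symmetric traceless $2$-tensor $A$,
\end{itemize}
such that $\ghat = \phi^4 g$ and $\Khat = \frac{\tau}{3}\ghat + \phi^{-2}A$ satisfy the DEC. If they exist, we say that $\tau$ is \emph{realized} in the class $[g]$. In these variables the constraint equations read
\begin{subequations}\label{system}
\begin{align}
 -8\Delta\phi + \scal\,\phi + \tfrac23 \tau^2\phi^5 &= |A|^2\phi^{-7} + 2\rho\phi^5, \label{eqLich}\\
 \divg A &= \phi^6\left(\tfrac23 d\tau + J\right), \label{eqVector}
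\end{align}
\end{subequations}
and the DEC becomes $|J|_g \leq \phi^2\rho$. The conformal method and the conformal thin sandwich method write $A = \sigma + \frac{1}{2\eta}\bL W$. Here $\sigma$ is a given TT-tensor, $\eta > 0$ is a given lapse, and $\bL W = \mathcal{L}_W g - \frac23(\divg W)g$. So, if $\tau$ is not realized, these methods have no solution for any $\sigma$, any $\eta$ and any matter obeying the DEC.

Assume for the moment that $g$ has no non-zero conformal Killing field, since such fields create obstructions of their own \cite{HolstMaxwellMazzeo}. When $\cY_g > 0$, the work of M. Holst, G. Nagy, G. Tsogtgerel and D. Maxwell \cite{HNT, MaxwellNonCMC} shows that every $\tau$ is realized in vacuum (see \cite{CoudrayGicquaud} for a recent approach). When $\cY_g = 0$, one may take $\scal \equiv 0$, and R. Gicquaud \cite{Gicquaud} proved that $\tau$ is realized in vacuum as soon as
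\begin{equation}\label{eqDefQ}
 Q(\tau) := \frac23\int_M \tau^2 d\mu^g - \int_M |\bL\Wbar|^2 d\mu^g, \qquad\text{where } \divg\bL\Wbar = \frac23 d\tau,
\end{equation}
is positive. When $\cY_g < 0$, existence is known in the CMC and near-CMC regimes and under the limit equation criterion, see \cite{Isenberg, DGH}.

Much less is known in the opposite direction. If $\cY_g < 0$, Equation \eqref{eqLich} requires the zero set of $\tau$ to be small \cite{Rauzy, MaxwellRough}, but this requirement is met whenever $0$ is a regular value of $\tau$. The other non-existence theorems we are aware of concern $\sigma \equiv 0$ \cite{IsenbergOMurchadha, DGH}, certain large $\sigma$ \cite{Nguyen}, or symmetric solutions only \cite{MaxwellModel}. J. Dilts, M. Holst, T. Kozareva and D. Maxwell \cite{DHKM} single out the Yamabe negative case as the one about which nothing specific is known. For some sign-changing $\tau$ on the product of a circle and a hyperbolic surface, their numerical search finds no symmetric solution along a one-parameter family of TT-tensors.

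We answer the question in the negative. If $\cY_g < 0$, any function can be modified in an arbitrarily small ball, by an arbitrarily small amount in $L^2$, so that neither the new function nor any function uniformly close to it is realized. If $\cY_g = 0$, the same holds for any function with $Q(\tau) < 0$ (Theorem \ref{thmMain}). As a consequence, in the absence of conformal Killing fields, a dense set of mean curvatures is realized if and only if $\cY_g > 0$ or $g$ is conformal to a flat metric (Theorem \ref{thmClassification}). The forbidden functions form a set with non-empty interior, so they include functions having $0$ as a regular value. The obstruction is therefore invisible to the Lichnerowicz equation alone.

The guiding idea comes from \cite{Gicquaud}. When the conformal Laplacian is not positive, the amplitude of $\phi$ along the ground state behaves differently from the rest of $\phi$. It is governed by a scalar relation, in which $\tau^2$ competes with the tensor that the ground state generates through the vector equation. In \cite{Gicquaud} this relation selects a small amplitude and yields a solution. We use it to bound the amplitude from below, for every solution. The difficulty is that $A$ is arbitrary, so $\phi$ may have arbitrarily high peaks.

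We then bound $\phi$ from above, by making $\tau$ positive and negative on two linked handlebodies. Heuristically, if $\phi$ were large, an expanding and a contracting region would be separated by a stable marginally trapped surface of high genus, which the DEC forbids \cite{GallowaySchoen}. The actual proof uses the spacetime harmonic functions of S. Hirsch, D. Kazaras and M. Khuri \cite{HKK}, which build on D. Stern's level set method \cite{Stern}. It also uses the device of adding to $\Khat$ a multiple of the metric that blows up, for which we refer to \cite{SchoenYau, Gromov, HKKZ, CLZ}. This step is specific to dimension $3$, and we make no claim in higher dimensions.

Section \ref{secPrelim} gathers the tools. The lower bound is proved in Section \ref{secGround} and the upper bound in Section \ref{secLink}. In Section \ref{secConcentration} we shrink the handlebodies to a point, which makes the two bounds incompatible.

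\section{Preliminaries}\label{secPrelim}

Unless a measure is displayed, integrals are taken with respect to the background metric. When $\cY_g \leq 0$, a conformal change by the first eigenfunction of the conformal Laplacian, followed by a dilation, allows us to assume
\begin{equation}\label{eqGauge}
 \vol(M,g) = 1, \qquad \scal \equiv 0 \text{ if } \cY_g = 0, \qquad \scal \leq -s_0 < 0 \text{ if } \cY_g < 0.
\end{equation}
The form $Q$ always refers to this representative.

If $\scal \equiv 0$, conformal Killing fields have harmonic, hence vanishing, divergence. They are thus orthogonal to $d\tau$, so $\Wbar$ exists and $\bL\Wbar$ is unique. For every vector field $W$ we have
\begin{equation}\label{eqWbar}
 \int_M \langle \bL\Wbar, \bL W\rangle = \frac43\int_M \tau \divg W.
\end{equation}

\begin{lemma}\label{lmQ}
Assume $\cY_g = 0$. The quadratic form $Q$ is continuous for the $L^2$-norm. If $g$ is flat, then $Q(\tau) = \frac23\left(\int_M\tau\right)^2$. Otherwise $Q$ takes negative values.
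\end{lemma}

\begin{proof}
Choose $\Wbar$ orthogonal to $\ker\bL$, so that $\|\Wbar\|_{W^{1,2}} \leq C\|\bL\Wbar\|_{L^2}$. Taking $W = \Wbar$ in \eqref{eqWbar} gives $\|\bL\Wbar\|_{L^2} \leq C\|\tau\|_{L^2}$, which proves continuity.

For a function $f$, the traceless Hessian $\mathring\nabla^2 f = \bL(\frac12\nabla f)$ satisfies
\[
 \divg\mathring\nabla^2 f = \tfrac23 d\Delta f + \ric(\nabla f,\cdot), \qquad
 \int_M|\mathring\nabla^2 f|^2 = \int_M \left(\tfrac23(\Delta f)^2 - \ric(\nabla f,\nabla f)\right).
\]
If $g$ is flat, solve $\Delta f = \tau - \int_M\tau$. Then $\bL\Wbar = \mathring\nabla^2 f$ and the formula for $Q$ follows. In general, for $\tau = \Delta f$, Equation \eqref{eqWbar} gives
\[
 \int_M|\bL\Wbar|^2 \geq 2\int_M\langle\bL\Wbar,\mathring\nabla^2 f\rangle - \int_M|\mathring\nabla^2 f|^2 = \frac23\int_M\tau^2 + \int_M\ric(\nabla f,\nabla f).
\]
If $g$ is not flat, $\ric$ is traceless and not identically zero. So there are functions $f_0$ and $\omega \not\equiv 0$ with $\ric(\nabla f_0,\nabla f_0) > 0$ on the support of $\omega$. For $f = \omega\sin(jf_0)$ and $j$ large, the last integral is positive, that is $Q(\Delta f) < 0$.
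\end{proof}

Under the DEC, Equation \eqref{eqLich} implies
\begin{equation}\label{eqSuper}
 \mathcal{E}(\phi) := -8\Delta\phi + \scal\,\phi + \tfrac23\tau^2\phi^5 \geq 0.
\end{equation}

\begin{lemma}\label{lmComparison}
Let $\phi > 0$ satisfy \eqref{eqSuper} on a compact domain. Let $\phi_- \geq 0$ satisfy $\mathcal{E}(\phi_-) < 0$ in the interior and $\phi_- \leq \phi$ on the boundary. Then $\phi_- \leq \phi$.
\end{lemma}

\begin{proof}
Otherwise $\lambda = \max(\phi_-/\phi) > 1$ is attained at an interior point. There $\lambda\phi = \phi_-$ and $\Delta(\lambda\phi - \phi_-) \geq 0$. Hence $0 \leq \lambda\mathcal{E}(\phi) \leq \mathcal{E}(\lambda\phi) \leq \mathcal{E}(\phi_-) < 0$, which is absurd.
\end{proof}

We need the weak Harnack inequality \cite[Theorem 8.18]{GT}, propagated along chains of balls. Let $U$ be a connected open set, let $Z_1, Z_2 \subset U$ be compact, and let $V \geq 0$ be a constant. Every non-negative weak supersolution $\psi$ of $-\Delta + V$ on $U$ satisfies
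\begin{equation}\label{eqHarnack}
 \inf_{Z_1}\psi \geq c\int_{Z_2}\psi.
\end{equation}
The constant $c > 0$ is uniform for bounded $V$ and uniformly equivalent metrics.

The last tool is the following form of the main integral inequality of \cite{HKK}.

\begin{proposition}\label{propHKK}
Let $(\Omega,\ghat,\Khat)$ be a compact connected $3$-dimensional initial data set, with densities $\rho$ and $J$. Assume that $\partial\Omega$ is the disjoint union of two non-empty closed surfaces $\partial_\pm\Omega$, and that
\[
 H \pm \tr_{\partial\Omega}\Khat \geq 0 \quad\text{on } \partial_\pm\Omega,
\]
where $H$ is the divergence of the outward unit normal $\nu$. Then there is a unique $u \in C^{2,\alpha}(\Omega)$ such that
\[
 \Delta_\ghat u + (\tr_\ghat\Khat)|du|_\ghat = 0, \qquad u|_{\partial_-\Omega} = 0, \qquad u|_{\partial_+\Omega} = 1.
\]
It obeys the strong maximum principle, almost every $t \in (0,1)$ is a regular value, and the level sets $S_t = u^{-1}(t)$ satisfy
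\begin{equation}\label{eqHKK}
 \int_\Omega\left(\rho - |J|_\ghat\right)|du|_\ghat\, d\mu^\ghat \leq 2\pi\int_0^1\chi(S_t)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Existence and regularity are proved in \cite[Section 4]{HKK}, see also \cite{HKKZ}. Both $u$ and the difference of two solutions solve linear equations with a bounded drift and no zeroth order term. This gives the maximum principle, uniqueness and, by Hopf's lemma, $du \neq 0$ on $\partial\Omega$. By uniqueness we may pass to the orientation cover and assume $\Omega$ orientable.

By \cite[Proposition 3.2]{HKK} and the Gauss--Bonnet theorem, the left hand side of \eqref{eqHKK} is at most
\[
 2\pi\int_0^1\chi(S_t)\,dt + \int_{\partial\Omega}\left(\partial_\nu|du| + \Khat(\nabla u,\nu)\right),
\]
everything being computed with $\ghat$. On $\partial_\pm\Omega$ we have $\nabla u = \pm|du|\nu$ and $\nabla^2u(\nu,\nu) = \Delta u - H\partial_\nu u$. So the boundary integrand equals $-(H \pm \tr_{\partial\Omega}\Khat)|du| \leq 0$.
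\end{proof}

\section{A ground state argument}\label{secGround}

In this section $\cY_g \leq 0$, the metric is normalized by \eqref{eqGauge}, and $(\phi, A)$ is a solution to \eqref{system} satisfying the DEC.

Since $\phi$ may have high peaks, we measure its amplitude by a median rather than by an average. Let $m > 0$ be such that $\{\phi \geq m\}$ and $\{\phi \leq m\}$ both have volume at least $1/2$. Following the scaling of \cite[Section 3]{Gicquaud}, we set $\phi = mv$ and $A = m^6\Atil$. The system becomes
\begin{subequations}
\begin{align}
 -8\Delta v + \scal\, v &= m^4\left(-\tfrac23\tau^2v^5 + |\Atil|^2v^{-7} + 2\rho v^5\right), \label{eqLichScaled}\\
 \divg\Atil &= v^6\left(\tfrac23 d\tau + J\right), \qquad |J| \leq m^2v^2\rho. \label{eqVectorScaled}
\end{align}
\end{subequations}
In \cite{Gicquaud}, the first equation is integrated against the ground state, here the constant $1$. We use instead the function $\theta(v) = (2/v - 1)_+$, which equals $1$ where $v = 1$ and vanishes on the peaks. This gives
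\begin{multline}\label{eqBalance}
 16\int_{\{v<2\}}|d\log v|^2 - \int_M\scal\,(2-v)_+ + m^4\int_M\theta(v)\left(|\Atil|^2v^{-7} + 2\rho v^5\right)\\
 = \frac23 m^4\int_M\tau^2\theta(v)v^5.
\end{multline}
The three terms on the left are non-negative. Since $\theta(v)v^5 \leq 3$, the right hand side is at most $2m^4\|\tau\|_{L^2}^2$.

\subsection{The negative case}
If $\cY_g < 0$, the second term in \eqref{eqBalance} is at least $s_0\vol\{v \leq 1\} \geq s_0/2$. Therefore
\begin{equation}\label{eqLowerNegative}
 4m^4\|\tau\|_{L^2}^2 \geq s_0.
\end{equation}

\subsection{The null case}
If $\cY_g = 0$, that term disappears and the vector equation has to be used.

\begin{lemma}\label{lmNull}
Assume $\cY_g = 0$. Consider a sequence of initial data satisfying the DEC, with metrics $\phi_j^4g$, medians $m_j \to 0$, and mean curvatures $\tau_j$ converging in $L^2$ to a smooth function $\tau$. Then $Q(\tau) \geq 0$.
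\end{lemma}

\begin{proof}
The function $\log\min(v_j,2)$ has median $0$ and, by \eqref{eqBalance}, its gradient tends to $0$ in $L^2$. By the Poincar\'e inequality we may assume, after extraction, that $v_j \to 1$ almost everywhere. Dividing \eqref{eqBalance} by $m_j^4$, we get
\begin{equation}\label{eqLimsup}
 \limsup_{j\to\infty}\int_M\theta(v_j)\left(|\Atil_j|^2v_j^{-7} + 2\rho_jv_j^5\right) \leq \frac23\int_M\tau^2.
\end{equation}
In particular, on $E_j = \{\frac12 \leq v_j \leq \frac32\}$,
\begin{equation}\label{eqEj}
 \|dv_j\|_{L^2(E_j)} \to 0, \qquad \|\Atil_j\|_{L^2(E_j)} \leq C, \qquad \int_{E_j}\rho_j \leq C.
\end{equation}
Choose a smooth function $\xi$ supported in $[\frac12,\frac32]$ with $\xi(1) = 1$ and $\xi(v)^2 \leq \theta(v)v^{-7}$. For instance, multiply $(\theta(v)v^{-7})^{1/2}$ by a cutoff function. Let $\Wbar$ be associated with $\tau$ by \eqref{eqDefQ}. We integrate \eqref{eqVectorScaled} against $\xi(v_j)\Wbar$:
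\begin{multline*}
 \frac12\int_M\langle\xi(v_j)\Atil_j,\bL\Wbar\rangle = \frac23\int_M\tau_j\divg\left(v_j^6\xi(v_j)\Wbar\right)\\
 - \int_M\xi'(v_j)\Atil_j(\nabla v_j,\Wbar) - \int_Mv_j^6\xi(v_j)J_j(\Wbar).
\end{multline*}
By \eqref{eqEj}, the second integral on the right tends to $0$ and the third one is $O(m_j^2)$. Moreover $\divg(v_j^6\xi(v_j)\Wbar) \to \divg\Wbar$ in $L^2$. Using \eqref{eqWbar}, we conclude that
\[
 \int_M\langle\xi(v_j)\Atil_j,\bL\Wbar\rangle \longrightarrow \frac43\int_M\tau\divg\Wbar = \int_M|\bL\Wbar|^2.
\]
The Cauchy--Schwarz inequality and \eqref{eqLimsup} now give $\int_M|\bL\Wbar|^2 \leq \frac23\int_M\tau^2$.
\end{proof}

Estimate \eqref{eqLowerNegative} and Lemma \ref{lmNull}, the latter used by contradiction, give the lower bound we were looking for.

\begin{proposition}\label{propLower}
Let $\tau$ be a smooth function. Assume that $\cY_g < 0$, or that $\cY_g = 0$ and $Q(\tau) < 0$. There exist $\delta > 0$ and $m_0 > 0$ such that every initial data set $(\phi^4g,\Khat)$ satisfying the DEC and $\|\tr_\ghat\Khat - \tau\|_{L^2} \leq 2\delta$ has
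\[
 \vol\{\phi \geq m_0\} \geq \frac12.
\]
\end{proposition}

\section{A linking argument}\label{secLink}

The Yamabe invariant plays no role in this section. Homology is taken with coefficients in $\mathbb{Z}/2$, and $b_i$ denotes the corresponding Betti numbers.

Set $\gamma = b_2(M) + 2$. In $\bR^3$, take $\gamma$ Hopf links $\alpha_i \cup \beta_i$ lying in disjoint balls. Join the $\alpha_i$ by arcs, and likewise the $\beta_i$, so as to obtain two disjoint connected graphs. Thicken these graphs to disjoint smooth handlebodies $D_- \supset \bigcup\alpha_i$ and $D_+ \supset \bigcup\beta_i$. Let $x$ be the Euclidean distance to $D_- \cup D_+$.

After a dilation, the closure $\cC$ of $\{0 < x \leq 5\}$ is the disjoint union of two smooth collars $\cC_\pm \simeq \partial D_\pm \times [0,5]$, on which $x$ is the second coordinate. Fix a ball $B_R \subset \bR^3$ containing $\{x \leq 5\}$. For $a \leq 5$, the complement of $\{x \leq a\}$ in $B_R$ is connected, since $\{x \leq a\}$ is a regular neighborhood of a graph.

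We identify $B_R$ with a ball in $M$ and use a background metric $\gbar$ on $M$. Let $k$ be a large number, to be fixed at the end. We make the following assumptions:
\begin{itemize}
 \item on $B_R$, the metric $\gbar$ is $\epsilon_1$-close in $C^2$ to the Euclidean metric, where $\epsilon_1$ is a small constant chosen so that $0.99 \leq |dx| \leq 1.01$ on $\cC$,
 \item $(\ghat = \phi^4\gbar,\Khat)$ satisfies the DEC on $M$, and its mean curvature obeys
\begin{equation}\label{eqPattern}
\begin{aligned}
 |\tau| &\leq 1.01\,ke^{-kx} &&\text{on } \cC \cap \{x \leq 4\},\\
 \pm\tau &\geq 0.99\,ke^{-kx} &&\text{on } \cC_\pm \cap \{1 \leq x \leq 3\},
\end{aligned}
\end{equation}
 \item $\phi \geq 2e^{2k}$ on $\{x = 4\}$.
\end{itemize}
We show that they are contradictory. The constants $C$, and the meaning of ``$k$ large'', depend only on $D_\pm$. We write $\ell = \phi^2$, so that $\ghat = \ell^2\gbar$.

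\subsection{The collars are long}
Let $\phi_- = \sqrt{3/2}\,(e^{kx/2} - 1)$ on $\cC \cap \{x \leq 4\}$. By \eqref{eqPattern},
\[
 \mathcal{E}(\phi_-) \leq \sqrt{3/2}\,e^{kx/2}\left(-2(0.99)^2k^2 + \tfrac32(1.01)^2k^2 + Ck\right) < 0
\]
for $k$ large. We have $\phi_- \leq \phi$ on $\{x = 0\}$ and on $\{x = 4\}$. Lemma \ref{lmComparison} gives $\phi \geq \phi_-$, so that, for $k$ large,
\begin{equation}\label{eqEll}
 \ell \geq \tfrac43 e^{kx} \quad\text{on } \{1 \leq x \leq 4\}.
\end{equation}

This leaves room to modify $\Khat$. For a function $h$, the tensor $\Khat_h = \Khat + \frac h3\ghat$ has trace $\tau + h$. Its densities are $\rho_h = \rho + \frac23\tau h + \frac13h^2$ and $J_h = J - \frac23dh$. Hence
\begin{equation}\label{eqDECh}
 \rho_h - |J_h|_\ghat \geq \tfrac23\left(\tau h + \tfrac12h^2 - |dh|_\ghat\right).
\end{equation}
For $x > 1$, set
\[
 y = \frac{1}{e^{k(x-1)/4} - 1}, \qquad h_0 = ke^{-kx}y.
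\]
Then $y' = -\frac k4y(1+y)$ and $|h_0'| = \frac14k^2e^{-kx}(5y + y^2)$. From \eqref{eqEll} and \eqref{eqPattern} we obtain, on $\{1 < x \leq 3\}$,
\[
 |dh_0|_\ghat \leq 1.01\,\ell^{-1}|h_0'| \leq k^2e^{-2kx}\left(0.95\,y + 0.19\,y^2\right) \leq |\tau|h_0 + \tfrac12h_0^2.
\]
Let $\zeta: \bR \to [0,1]$ be a fixed smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define $h$ on $M \setminus \{x \leq 1\}$ by $h = \pm\zeta(k(x-2))h_0$ on $\cC_\pm$, and $h = 0$ elsewhere. Note that $\tau h \geq 0$.

The right hand side of \eqref{eqDECh} is non-negative outside $\cT = \{2 \leq x \leq 2 + 1/k\}$. On $\cT$ we have $y \leq 2e^{-k/4}$, and so $|dh|_\gbar \leq Ck^2e^{-9k/4}$. Altogether,
\begin{equation}\label{eqDeficit}
 \rho_h - |J_h|_\ghat \geq -Ck^2e^{-9k/4}\,\ell^{-1}\mathbf{1}_\cT.
\end{equation}

Let $\Omega = M \setminus \{x < 1+s\}$ and $\partial_\pm\Omega = \cC_\pm \cap \{x = 1+s\}$. As $s \to 0$, the quantities $H$ and $\tr_{\partial\Omega}\Khat$ stay bounded while $h_0(1+s) \to \infty$. So, for some $s \in (0,\frac12)$ depending on the data,
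\[
 H \pm \tr_{\partial\Omega}\Khat_h = H \pm \tr_{\partial\Omega}\Khat + \tfrac23h_0 > 0 \quad\text{on } \partial_\pm\Omega.
\]
We apply Proposition \ref{propHKK} to $(\Omega,\ghat,\Khat_h)$. Since $\ell^{-1}|du|_\ghat\,d\mu^\ghat = \ell\,|du|\,d\mu^\gbar$, Estimate \eqref{eqDeficit} yields
\begin{equation}\label{eqMain}
 -2\pi\int_0^1\chi(S_t)\,dt \leq Ck^2e^{-9k/4}\int_\cT\ell\,|du|.
\end{equation}

\subsection{Estimating both sides}

\begin{lemma}\label{lmEuler}
For every regular value $t \in (0,1)$ of $u$, we have $\chi(S_t) \leq -2$.
\end{lemma}

\begin{proof}
Let $U$ be the union of $\{u \leq t\}$ and of the component of $\{x \leq 1+s\}$ containing $D_-$. It is a compact $3$-manifold with boundary $S_t$, and it is disjoint from $D_+$. By the maximum principle, each component of $\{u < t\}$ meets $\partial_-\Omega$ and each component of $\{u > t\}$ meets $\partial_+\Omega$. So $U$ and $M \setminus U$ are connected.

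By duality, $H_3(M,U) \simeq H^0(M \setminus U) = \mathbb{Z}/2$. As $H_3(U) = 0$, the map $H_3(M) \to H_3(M,U)$ is an isomorphism. The exact sequence of the pair then shows that $H_2(U) \to H_2(M)$ is injective. Thus $b_2(U) \leq b_2(M)$.

Next, suppose that $\sum_ie_i\alpha_i$ bounds a chain $c$ in $U$. It also bounds a chain $c'$ in $B_R$, and $c' \cdot \beta_j = e_j$ because the linking number of $\alpha_i$ and $\beta_j$ is $\delta_{ij}$. The cycle $c + c'$ has zero intersection with $\beta_j$, which is null-homologous in $M$. Since $c$ does not meet $\beta_j$, we get $e_j = 0$. Thus $b_1(U) \geq \gamma$, and
\[
 \chi(S_t) = 2\chi(U) = 2\left(1 - b_1(U) + b_2(U)\right) \leq 2\left(1 - \gamma + b_2(M)\right) = -2. \qedhere
\]
\end{proof}

The right hand side of \eqref{eqMain} involves $\ell$, for which we have no upper bound. The sign of $\tau$ makes up for this.

\begin{lemma}\label{lmFlux}
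We have $\displaystyle\int_\cT\ell\,|du| \leq Ce^{2k}$.
\end{lemma}

\begin{proof}
Let $\cT' = \{2 - 1/k \leq x \leq 2 + 2/k\}$. On $\cT'$, set $z = 1-u$ in $\cC_+$ and $z = u$ in $\cC_-$, so that $0 \leq z \leq 1$. In both collars $\Delta_\ghat z = |\tau + h|\,|dz|_\ghat$, and $|\tau + h| \geq |\tau| \geq \kappa := \frac18ke^{-2k}$. In terms of $\gbar$, this gives
\[
 \divg(\ell\,\nabla z) \geq \kappa\,\ell^2|dz| \quad\text{on } \cT'.
\]
Let $\xi$ be a cutoff function supported in $\cT'$, equal to $1$ on $\cT$, with $|d\xi| \leq Ck$. Multiplying by $\xi^3(1+z)$ and integrating by parts, we find
\[
 I := \int\xi^3\left(\ell\,|dz|^2 + \kappa\,\ell^2|dz|\right) \leq 6\int\xi^2|d\xi|\,\ell\,|dz|.
\]
Now $\xi^2\ell\,|dz| = \kappa^{-1/3}(\xi^3\ell\,|dz|^2)^{1/3}(\kappa\,\xi^3\ell^2|dz|)^{1/3}$. So, for any function $f \geq 0$, H\"older's inequality gives
\[
 \int f\,\xi^2\ell\,|dz| \leq \kappa^{-1/3}I^{2/3}\|f\|_{L^3}.
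\]
With $f = |d\xi|$, we get $I^{1/3} \leq 6\kappa^{-1/3}\|d\xi\|_{L^3}$. With $f = \mathbf{1}_\cT$, we then get
\[
 \int_\cT\ell\,|dz| \leq 36\,\kappa^{-1}\|d\xi\|_{L^3}^2\vol(\cT)^{1/3} \leq C\kappa^{-1}k^{4/3}k^{-1/3} \leq Ce^{2k},
\]
because $\vol(\cT') \leq C/k$.
\end{proof}

Inserting Lemmas \ref{lmEuler} and \ref{lmFlux} in \eqref{eqMain}, we arrive at $4\pi \leq Ck^2e^{-k/4}$. This is false for $k$ large. We record the outcome.

\begin{proposition}\label{propUpper}
There exist $\epsilon_1 > 0$ and $k > 0$, depending only on $D_\pm$, with the following property. Let $\gbar$ be a metric on $M$ that is $\epsilon_1$-close in $C^2$ to the Euclidean metric on $B_R$. If $(\phi^4\gbar,\Khat)$ satisfies the DEC and its mean curvature obeys \eqref{eqPattern}, then
\[
 \min_{\{x=4\}}\phi < 2e^{2k}.
\]
\end{proposition}

\section{A concentration argument}\label{secConcentration}

We now fix
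\begin{itemize}
 \item $g$, $\tau$, $\delta$ and $m_0$ as in Proposition \ref{propLower}, with $g$ normalized by \eqref{eqGauge},
 \item $k$ as in Proposition \ref{propUpper},
 \item a smooth function $\tau_0$ on $\bR^3$, supported in $\{x \leq 7/2\}$, such that $|\tau_0| \leq ke^{-kx}$ on $\cC$ and $\tau_0 = \pm ke^{-kx}$ on $\cC_\pm \cap \{x \leq 3\}$,
 \item a point $P \in M$ and normal coordinates $X$ centered at $P$.
\end{itemize}
For $\Lambda > 0$ and small $r > 0$, set
\[
 \tau_{\Lambda,r} = \tau + \frac{\Lambda}{r}\,\tau_0\!\left(\frac Xr\right).
\]
This function equals $\tau$ outside $B(P,Rr)$, and
\begin{equation}\label{eqL2}
 \|\tau_{\Lambda,r} - \tau\|_{L^2} \leq C\Lambda r^{1/2}.
\end{equation}
Suppose that $(\ghat = \phi^4g,\Khat)$ satisfies the DEC, and that its mean curvature $\tau'$ obeys $\|\tau' - \tau_{\Lambda,r}\|_{L^\infty} \leq \delta$. We use the coordinates $X/r$ to identify Euclidean balls with small balls in $M$, and we set $\gbar = r^{-2}g$. In these coordinates, $\gbar$ converges smoothly to the Euclidean metric on compact sets as $r \to 0$.

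The bound of Proposition \ref{propLower} holds on half of $M$. We have to carry it down to the scale $r$, with a constant that does not depend on $\Lambda$.

\begin{lemma}\label{lmPropagation}
There is a constant $c_0 > 0$, independent of $\Lambda$, $r$ and the initial data, such that $\phi \geq c_0$ on $\{x = 4\}$ whenever $r$ is smaller than some $r_0(\Lambda) > 0$.
\end{lemma}

\begin{proof}
None of the constants below depends on $\Lambda$, $r$ or the data. By \eqref{eqL2}, we have $\|\tau' - \tau\|_{L^2} \leq 2\delta$ for $r$ small. So Proposition \ref{propLower} shows that $\psi = \min(\phi,1)$ satisfies $\int_M\psi \geq \frac12\min(m_0,1)$.

Outside $\{x \leq 7/2\}$ we have $|\tau'| \leq t_0 := \|\tau\|_{L^\infty} + \delta$. Set $V = 2t_0^2$. Since $\scal \leq 0$, Inequality \eqref{eqSuper} gives $-\Delta\phi + V\phi \geq 0$ at the points of this region where $\phi < 2$. Hence $\psi$ is a weak supersolution of $-\Delta + V$ on $M \setminus \{x \leq 7/2\}$.

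Let $\Gamma$ be the Green function of $-\Delta + V$ with pole $P$. It is positive and comparable to $1/d(P,\cdot)$. Choose $C_1$ so that $C_1r\Gamma > 1$ on the closure of $B(P,Rr)$. The function $\min(\psi + C_1r\Gamma,1)$ equals $1$ near this closed ball, so it is a weak supersolution on the whole of $M$. It is at least $\psi$, so by \eqref{eqHarnack} it is bounded from below by a constant $c_1 > 0$. Consequently there is a constant $L \geq R$ such that
\[
 \psi \geq c_1 - C_1r\Gamma \geq \frac{c_1}{2} \quad\text{outside } B(P,Lr).
\]
In the coordinates $X/r$, the function $\psi$ is a weak supersolution of $-\Delta_\gbar + r^2V$ on the fixed connected open set $B_{3L} \setminus \{x \leq 7/2\}$. We conclude by applying \eqref{eqHarnack} with $Z_1 = \{x = 4\}$ and $Z_2 = \overline{B_{2L}} \setminus B_L$.
\end{proof}

Choose $\Lambda = 4e^{4k}c_0^{-2}$ and consider the dilated data
\[
 \left(\frac{\Lambda^2}{r^2}\,\ghat,\ \frac{\Lambda}{r}\,\Khat\right).
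\]
They satisfy the DEC, and their metric is $(\Lambda^{1/2}\phi)^4\gbar$. Their mean curvature is $r\tau'/\Lambda$, which differs from $\tau_0$ by at most $r(\|\tau\|_{L^\infty} + \delta)/\Lambda$. For $r$ small, it therefore obeys \eqref{eqPattern}, and Proposition \ref{propUpper} applies. Together with Lemma \ref{lmPropagation}, this gives
\[
 2e^{2k} = \Lambda^{1/2}c_0 \leq \min_{\{x=4\}}\Lambda^{1/2}\phi < 2e^{2k},
\]
a contradiction. None of the smallness conditions imposed on $r$ depends on the initial data. In view of \eqref{eqL2}, taking $\tau_1 = \tau_{\Lambda,r}$ with $r$ small proves our main result.

\begin{theorem}\label{thmMain}
Let $(M,g)$ be a closed connected Riemannian $3$-manifold and let $\tau$ be a smooth function on $M$. Assume that $\cY_g < 0$, or that $\cY_g = 0$ and $Q(\tau) < 0$. Then there is $\delta > 0$ with the following property. For every $P \in M$ and every $\epsilon > 0$, there is a smooth function $\tau_1$ such that
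\begin{enumerate}
 \item $\tau_1 = \tau$ outside $B(P,\epsilon)$ and $\|\tau_1 - \tau\|_{L^2} < \epsilon$,
 \item no initial data set satisfying the dominant energy condition has a metric conformal to $g$ and a mean curvature $\tau'$ with $\|\tau' - \tau_1\|_{L^\infty} \leq \delta$.
\end{enumerate}
In particular, for these $\tau'$, the vacuum conformal constraint equations have no solution for any TT-tensor and any lapse.
\end{theorem}

It remains to compare this with the existence theory. We use the following two results, both for metrics without non-zero conformal Killing fields and with $2\eta \equiv 1$.
\begin{itemize}
 \item If $\cY_g > 0$, the vacuum equations are solvable for every $\tau$ and every sufficiently small $\sigma \not\equiv 0$ \cite[Corollary 1]{MaxwellNonCMC}.
 \item If $\cY_g = 0$ and $Q(\tau) > 0$, they are solvable for all sufficiently small positive multiples of any given TT-tensor $\sigma \not\equiv 0$ \cite[Theorem 3.3]{Gicquaud}.
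\end{itemize}
Non-zero TT-tensors always exist \cite{BEM}, and the solutions are smooth by elliptic regularity.

If $\cY_g = 0$ and $g$ is flat, Lemma \ref{lmQ} shows that $Q(\tau) > 0$ for the dense set of functions with non-zero integral. If $\cY_g = 0$ and $g$ is not flat, the same lemma provides a function $f$ with $Q(f) < 0$. When $Q(\tau) = 0$, we then have $Q(\tau + tf) < 0$ for all small $t \neq 0$ of a suitable sign. So the open set $\{Q < 0\}$ is $L^2$-dense in $\{Q \leq 0\}$. Combining these remarks with Theorem \ref{thmMain}, we obtain the following classification.

\begin{theorem}\label{thmClassification}
Let $(M,g)$ be a closed connected Riemannian $3$-manifold without non-zero conformal Killing fields. Let $\mathcal{R} \subset C^\infty(M)$ be the set of mean curvatures of vacuum initial data with metric conformal to $g$.
\begin{enumerate}
 \item If $\cY_g > 0$, or if $g$ is conformal to a flat metric, then $\mathcal{R}$ is dense in $C^\infty(M)$. In all other cases $\mathcal{R}$ is not dense, even for the $C^0$-norm.
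 \item If $\cY_g = 0$ and $g$ is not conformal to a flat metric, the interior of $\mathcal{R}$ in $C^\infty(M)$ for the $L^2$-norm is exactly $\{Q > 0\}$.
 \item If $\cY_g < 0$, this interior is empty.
\end{enumerate}
The same statements hold if vacuum is replaced by the dominant energy condition.
\end{theorem}

\end{document}
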